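\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\opD}{\mathcal{D}}
\newcommand{\opT}{\mathcal{T}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\opP}{\mathcal{P}}
\newcommand{\opQ}{\mathcal{Q}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\Hn}[1]{\|#1\|_{H^2}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Lanczos Tau Method and the $H^2$-norm of Time-Delay Systems:\\
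Super-Geometric and Super-Algebraic Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a system with one delay, the Lanczos tau method in a Legendre basis is
known to replace the exponential in the transfer function by its Pad\'e
approximant. We show that it makes the same substitution for the matrix
exponential in the delay Lyapunov equation, and that an analogous identity
holds for every symmetric basis. This proves the super-geometric convergence
of the $H^2$-norm observed by Provoost and Michiels, with sharp rates for the
classical bases. The convergence is also shown to be super-geometric for
commensurate delays and neutral systems. For incommensurate delays, where
algebraic rates have been reported, we prove that Legendre elements with
degrees proportional to their lengths converge faster than any power of the
degree. This holds for all delays in the retarded case, and at a stretched
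exponential rate for almost all delays in both the retarded and the neutral
case. With equal degrees, in contrast, the order can be exactly $9/2$.
\end{abstract}

\section{Introduction}
The subject of this article is the linear system
\begin{equation}\label{eq:sys}
\begin{aligned}
E\dot{\mathbf{x}}(t)&=A_0\mathbf{x}(t)+\sum_{j=1}^m A_j\mathbf{x}(t-\tau_j)+B\mathbf{u}(t),\\
\mathbf{y}(t)&=C\mathbf{x}(t),
\end{aligned}
\end{equation}
with real matrices, $\mathbf{x}(t)\in\mathbb{R}^n$, and delays
$0<\tau_1<\dots<\tau_m$. We call it retarded if $E=I$. Allowing
$E=\operatorname{diag}(I,0)$ brings in neutral systems, as well as delays in
the input and output. Its transfer function and, in the stable case, its
$H^2$-norm are
\[
G(s)=C\Big(sE-A_0-\sum_{j=1}^mA_je^{-\tau_js}\Big)^{-1}B,\qquad
\Hn{G}^2=\frac1{2\pi}\int_{-\infty}^{\infty}\|G(i\omega)\|_F^2\dd\omega .
\]

The norm can be expressed through a boundary value problem, the delay Lyapunov
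equation \citep{JVM11}. A cheaper route, due to \citet{VMJ11}, is to replace
\eqref{eq:sys} by a delay-free system $G_N$, using polynomials of degree $N$,
and to solve one algebraic Lyapunov equation. With collocation in Chebyshev
extremal points they found third order convergence. An algebraic rate is
natural here, since $G_N$ stops resolving the oscillations of $G$ at
frequencies of order $N$, whilst $G$ decays only algebraically.

\citet{PM24} studied the Lanczos tau discretization of \citet{IT86} for
retarded systems with one delay. Their main theorem states that in a Legendre
basis it replaces $e^{-\tau s}$ in $G$ by the $(N,N)$ Pad\'e approximant; see
\citet{Sch26} for an independent proof that includes an output delay. They also
observed super-geometric convergence of $\Hn{G_N}$ for symmetric bases, and
proved exactness for scalar systems with $A_0=A_1$. They left two problems
open: to prove the super-geometric convergence, and to obtain a similar benefit
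with several delays.

The closest later work is \citet{PM26}, which extends the method to
\eqref{eq:sys}. It proves convergence under conditions that include the
preservation of stability, and verifies these for Legendre splines. The rates
reported there are numerical observations. They are geometric for one delay and
a symmetric basis. For several delays they are cubic in the retarded case and
linear in the neutral case, and splines gain somewhat more than one order. In a
different direction, \citet{BGS22} use the super-geometric convergence of the
Legendre expansion of the \emph{exact} delay Lyapunov matrix, which does not
bound the error of $\Hn{G_N}$.

We address both problems. First, we lift the Pad\'e theorem from the transfer
function to the Lyapunov equation. It is classical that, for one delay,
$\Hn{G}^2=h(e^{-\tau\opL})$, with $\opL$ a matrix of size $2n^2$ and $h$ a
rational function. We prove that
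\[
\Hn{G_N}^2=h\big(r_N(\opL)\big),
\]
where $r_N$ is the rational function that replaces $e^{-\tau s}$ in the
transfer function. With $\rho$ the spectral radius of $\opL$, the error is then
at most $\big((e\tau\rho+o(1))/(4N)\big)^{2N}$ for the Legendre basis. For the
Chebyshev bases the exponent is $N$. Neither rate can be improved.

Second, we treat arbitrary delays, for which no such formula is available. With
Legendre elements whose degrees are proportional to their lengths, the error is
$O(N^{-a})$ for every $a>0$ and every stable retarded system. For almost all
delays it is $O(\exp(-cN^{b}))$ for each $b<1/(3m)$, and this also holds for
neutral systems. Choosing Pad\'e degrees in proportion to the delays has been
done before in practice \citep[e.g.][Appendix~D]{TM15}. To our knowledge, its
effect on the order of convergence is new.

\subsection*{Overview}
Section~\ref{sec:prelim} collects the facts we need on the tau method and the
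delay Lyapunov equation. Section~\ref{sec:single} proves the identity above
(Theorem~\ref{thm:identity}) and the sharp rates (Theorem~\ref{thm:rates}).
Section~\ref{sec:several} develops an error expansion for \eqref{eq:sys} and
settles the commensurate case (Theorem~\ref{thm:comm}).
Section~\ref{sec:incomm} contains the result for arbitrary delays
(Theorem~\ref{thm:matched}), followed by an example in which equal degrees give
only algebraic convergence.

\subsection*{Notation}
We write $a\lesssim b$ if $a/b$ is bounded by a constant, and $a\asymp b$ if
also $b\lesssim a$. The letter $c$ denotes a positive constant that may change
between occurrences. Constants may depend on the system and the family of
bases, but never on $N$. Further, $x_+=\max(x,0)$, and for
$\vk\in\mathbb{Z}^d$ we put $|\vk|=\sum_l|k_l|$ and
$\vz^{\vk}=\prod_lz_l^{k_l}$. The Jacobi polynomials on $[-1,1]$ are
$P_N^{(\alpha,\beta)}$. A polynomial is Hurwitz if all its zeroes have negative
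real part. Errors are stated for the squared norm; if $G\ne0$, the norm itself
converges at the same rate.

\section{Preliminaries}\label{sec:prelim}
Until the end of section~\ref{sec:single} we take $E=I$, $m=1$, and
$\tau=\tau_1$.

\subsection{The Lanczos tau method}\label{sec:tau}
For $N\ge1$, let $\phi_N$ be a real polynomial of degree $N$ with all its
zeroes in $(-\tau,0)$, such as an orthogonal polynomial on this interval. We
scale it so that $\phi_N^{(N)}=1$. Let $\opT$ be the projector, along $\phi_N$,
from the polynomials of degree at most $N$ onto those of degree less than $N$,
and let $\opD$ denote differentiation. The tau method evolves a vector-valued
polynomial $\xi_t$ of degree at most $N$ by
\begin{equation}\label{eq:tau}
\dot\xi_t(0)=A_0\xi_t(0)+A_1\xi_t(-\tau)+B\mathbf{u}(t),\qquad
\opT\dot\xi_t=\opD\xi_t,\qquad \mathbf{y}_N(t)=C\xi_t(0).
\end{equation}
In coordinates this is a system
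$(\mathcal{E}_N,\mathcal{A}_N,\mathcal{B}_N,\mathcal{C}_N)$ with invertible
leading matrix $\mathcal{E}_N$. If it is stable, then
$\Hn{G_N}^2=\tr(\mathcal{C}_NV\mathcal{C}_N^T)$, where
\begin{equation}\label{eq:lyap}
\mathcal{A}_NV\mathcal{E}_N^T+\mathcal{E}_NV\mathcal{A}_N^T=-\mathcal{B}_N\mathcal{B}_N^T .
\end{equation}
The following is in force throughout.

\begin{assumption}
The basis is symmetric: $\phi_N(-\tau-\theta)=(-1)^N\phi_N(\theta)$.
\end{assumption}

Like \citet{PM24}, we use the derivative basis $\psi_j=\phi_N^{(N-j)}$,
$0\le j\le N$. With $\psi_{-1}=0$, it satisfies
\begin{equation}\label{eq:psi}
\opD\psi_j=\psi_{j-1},\qquad \opT\psi_j=\psi_j\ \ (j<N),\qquad \opT\psi_N=0,\qquad
\psi_j(-\tau-\theta)=(-1)^j\psi_j(\theta).
\end{equation}
The solutions of $\opD\xi=s\opT\xi$ are thus the multiples of
$\sum_js^j\psi_j$. Setting
\[
q_N(s)=\sum_{j=0}^N\psi_j(0)s^j\qquad\text{and}\qquad r_N(s)=\frac{q_N(-s)}{q_N(s)},
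\]
one finds $G_N(s)=C(sI-A_0-A_1r_N(s))^{-1}B$. Every eigenvalue of
\eqref{eq:tau} is a zero of $q_N$ or of $\det(sI-A_0-A_1r_N(s))$. For the
Legendre basis, $r_N$ is the $(N,N)$ Pad\'e approximant of $e^{-\tau s}$
\citep[Theorem~4.2]{PM24}.

\citet{CCW05} proved that
$\sum_k\mu^k\big(\frac{\mathrm{d}^k}{\mathrm{d}x^k}P_N^{(\alpha,\beta)}\big)(1)$
is a Hurwitz polynomial in $\mu$ if $-1<\alpha\le1$ and $\beta>-1$. Taking
$\mu=2/(\tau s)$ shows that $q_N$ is Hurwitz for the shifted
$P_N^{(\alpha,\alpha)}$ with $-1<\alpha\le1$. This covers the Legendre basis
and both Chebyshev bases.

\subsection{Accuracy of the rational approximation}
We distinguish three cases, and attach to each a pair $(\ell,a)$.
\begin{enumerate}
\item[(a)] Any symmetric basis: $(\ell,a)=(1,2)$.
\item[(b)] The shifted $P_N^{(\alpha,\alpha)}$, with $\alpha>-1$ and
$\alpha\ne0$: $(\ell,a)=(1,4)$.
\item[(c)] The shifted Legendre polynomials: $(\ell,a)=(2,4)$.
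\end{enumerate}
The next lemma rests on a classical remainder formula \citep[cf.][]{Nor75}.

\begin{lemma}\label{lem:rat}
We have $q_N(s)\to e^{\tau s/2}$ locally uniformly in $\mathbb{C}$. The error
$\delta_N(R)=\max_{|s|\le R}|r_N(s)-e^{-\tau s}|$ satisfies
\[
\limsup_{N\to\infty}N\,\delta_N(R)^{1/(\ell N)}\le e\tau R/a .
\]
In cases (b) and (c), moreover,
$\limsup_N N|r_N(s)-e^{-\tau s}|^{1/(\ell N)}=e\tau|s|/4$ for every
$s\in\mathbb{C}$.
\end{lemma}

\begin{proof}
Write $\phi_N(\theta)=\frac1{N!}\prod_k(\theta+t_k)$. The $t_k$ lie in
$(0,\tau)$ and, by symmetry, have mean $\tau/2$. The number $j!\,\psi_j(0)$ is
the average of $t_{k_1}\cdots t_{k_j}$ over all tuples of distinct indices. It
is at most $\tau^j$ and, for fixed $j$, differs by $O(1/N)$ from the average
over all tuples, which is $(\tau/2)^j$. Dominated convergence gives the first
claim.

By \eqref{eq:psi}, $p=\sum_js^j\psi_j$ satisfies $p'=sp-s^{N+1}\phi_N$.
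Integrating $(e^{-s\theta}p)'$ over $[-\tau,0]$ gives
\begin{equation}\label{eq:rem}
e^{\tau s}r_N(s)-1=\frac{s^{N+1}}{q_N(s)}\int_{-\tau}^0e^{-s\theta}\phi_N(\theta)\dd\theta .
\end{equation}
The remaining claims follow from Stirling's formula and the estimates below,
which are locally uniform in $s$.

In case (a), pairing each zero with its mirror image gives
$|\phi_N|\le(\tau/2)^N/N!$ on $[-\tau,0]$.

In case (b), comparison of leading coefficients gives
$\phi_N(\theta)=\gamma_NP_N^{(\alpha,\alpha)}(1+2\theta/\tau)$ with
$\gamma_N\asymp N^{1/2}(\tau/4)^N/N!$. For every real $\beta$ we have
$P_k^{(\beta,\beta)}(1)=\binom{k+\beta}{k}$,
\[
\tfrac{\mathrm{d}}{\mathrm{d}x}P_{k+1}^{(\beta-1,\beta-1)}=\tfrac12(k+2\beta)P_k^{(\beta,\beta)},
\qquad\max_{[-1,1]}|P_k^{(\beta,\beta)}|=O\big(k^{\max(\beta,-1/2)}\big)
\]
\citep[eq.~4.21.7 and Theorem~7.32.2]{Sze75}. Three integrations by parts
therefore yield
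\[
\int_{-1}^1e^{\zeta x}P_N^{(\alpha,\alpha)}(x)\dd x
=\frac{2N^{\alpha-2}}{\Gamma(\alpha)}\big(e^{\zeta}+(-1)^Ne^{-\zeta}+o(1)\big).
\]
Indeed, the main term is the first boundary term, the other boundary terms are
$O(N^{\alpha-4})$, and the last integral is
$O(N^{\max(\alpha-6,-7/2)})=o(N^{\alpha-2})$. For each $\zeta$, the main term
is non-zero for at least one parity of $N$.

In case (c), Rodrigues' formula reads
$\phi_N=\opD^N[\theta^N(\theta+\tau)^N]/(2N)!$. After $N$ integrations by
parts, the integral in \eqref{eq:rem} becomes
\[
\frac{s^N}{(2N)!}\int_{-\tau}^0e^{-s\theta}\theta^N(\theta+\tau)^N\dd\theta
=\frac{(-s)^N\tau^{2N+1}N!^2}{(2N)!\,(2N+1)!}\big(e^{\tau s/2}+o(1)\big),
\]
as the weight concentrates at $-\tau/2$.
\end{proof}

\subsection{The delay Lyapunov equation}
On pairs of $n\times n$ matrices, define the linear map
\[
\opL(X,Y)=\big(-XA_0^T-YA_1^T,\ A_0Y+A_1X\big).
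\]
Its spectral radius $\rho$ is at most $\|A_0\|_2+\|A_1\|_2$. Given any linear
map $S$ on such pairs, write $(X^-,Y^-)=S(X,Y)$ and consider the square linear
system
\begin{equation}\label{eq:bc}
X=Y^-,\qquad A_0X+A_1X^-+XA_0^T+YA_1^T=-BB^T
\end{equation}
for $(X,Y)$. When it is non-singular, we set $h(S)=\tr(CXC^T)$. This is a
rational function of $S$. The following result is known \citep{IC78,JVM11}; we
include a proof to fit our conventions.

\begin{proposition}\label{prop:exact}
If \eqref{eq:sys} is exponentially stable, then \eqref{eq:bc} is non-singular
for $S=e^{-\tau\opL}$, and $\Hn{G}^2=h(e^{-\tau\opL})$.
\end{proposition}

\begin{proof}
Take a solution and put $(X(\theta),Y(\theta))=e^{\theta\opL}(X,Y)$. Define a
continuous function by $\lambda(t)=X(t)$ on $[-\tau,0]$ and
$\lambda(t)=Y(t-\tau)$ on $[0,\tau]$. For the commuting operators
\[
\opP\lambda=\lambda'-A_0\lambda-A_1\lambda(\cdot-\tau),\qquad
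\opQ\lambda=-\lambda'-\lambda A_0^T-\lambda(\cdot+\tau)A_1^T,
\]
we have $\opP\lambda=0$ on $(0,\tau)$ and $\opQ\lambda=0$ on $(-\tau,0)$.
Extend $\lambda$ to $t>\tau$ by the first equation and to $t<-\tau$ by the
second. By stability, it decays exponentially in both directions.

The distribution $\opQ\opP\lambda=\opP\opQ\lambda$ is supported at zero. It
arises from the jump of $\opP\lambda$, so it is the Dirac mass times
$(\opP\lambda)(0^-)$, and $(\opP\lambda)(0^-)=BB^T$ by \eqref{eq:bc}. The
Fourier transform gives $\hat\lambda=\Delta^{-1}BB^T\Delta^{-*}$, where
$\Delta=i\omega I-A_0-A_1e^{-i\omega\tau}$. For $B=0$ this forces $\lambda=0$,
so \eqref{eq:bc} is non-singular. Fourier inversion at $t=0$ gives the formula.
\end{proof}

\section{A single delay}\label{sec:single}
We first show that the discretization acts on Proposition~\ref{prop:exact} by
exact substitution. The proof uses the bivariate polynomial of
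\citet[Proposition~5.2]{PM24}. Their Lemma~5.3 shows that, for $n=1$, this
polynomial is invariant under reversal of both arguments. The key observation
is that, for every $n$, it is invariant under reversal \emph{combined with an
exchange} of the arguments.

\begin{theorem}\label{thm:identity}
Suppose that $q_N(\opL)$ is invertible and that \eqref{eq:bc} is non-singular
for $S=r_N(\opL)$. Then every solution $V$ of \eqref{eq:lyap} satisfies
\[
\tr(\mathcal{C}_NV\mathcal{C}_N^T)=h_N:=h\big(r_N(\opL)\big).
\]
In particular, $\Hn{G_N}^2=h_N$ whenever \eqref{eq:tau} is stable. For the
Legendre basis, $r_N(\opL)$ is the $(N,N)$ Pad\'e approximant of the matrix
exponential $e^{-\tau\opL}$.
\end{theorem}

\begin{proof}
Use coordinates with respect to the $\psi_j$. Let $V_{jk}$ be the $n\times n$
blocks of $V$, and put
$U(\theta,\theta')=\sum_{j,k}V_{jk}\psi_j(\theta)\psi_k(\theta')$. Then
$\mathcal{C}_NV\mathcal{C}_N^T=CU(0,0)C^T$, and the four blocks of
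\eqref{eq:lyap} are
\begin{align}
A_0U(0,0)+A_1U(-\tau,0)+U(0,0)A_0^T+U(0,-\tau)A_1^T&=-BB^T,\label{eq:b1}\\
\opD U(\cdot,0)+\opT\big[U(\cdot,0)A_0^T+U(\cdot,-\tau)A_1^T\big]&=0,\label{eq:b2}\\
\opD U(0,\cdot)+\opT\big[A_0U(0,\cdot)+A_1U(-\tau,\cdot)\big]&=0,\label{eq:b3}\\
V_{j+1,k}+V_{j,k+1}&=0\qquad(0\le j,k<N).\label{eq:b4}
\end{align}
Following an anti-diagonal in \eqref{eq:b4} gives $V_{kj}=(-1)^{j+k}V_{jk}$,
with no transposition of the blocks. By the parity relation in \eqref{eq:psi},
\begin{equation}\label{eq:persym}
U(\theta,\theta')=U(-\tau-\theta',-\tau-\theta).
\end{equation}

Let $X(\theta)=U(\theta,0)$ and $Y(\theta)=U(\theta,-\tau)$. By
\eqref{eq:persym},
\[
U(0,\theta)=Y(-\tau-\theta),\qquad U(-\tau,\theta)=X(-\tau-\theta),\qquad X(0)=Y(-\tau).
\]
Reversal of the interval commutes with $\opT$ and anticommutes with $\opD$.
Hence \eqref{eq:b3} becomes $\opD Y=\opT[A_0Y+A_1X]$. Together with
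\eqref{eq:b2}, this says that $Z=(X,Y)$ solves
\[
\opD Z=\opT\opL Z .
\]
Writing $Z=\sum_jZ_j\psi_j$, we get $Z_{j+1}=\opL Z_j$ for $j<N$. Thus
$Z(0)=q_N(\opL)Z_0$ and $Z(-\tau)=q_N(-\opL)Z_0$, so that
$Z(-\tau)=r_N(\opL)Z(0)$. The relation $X(0)=Y(-\tau)$ and \eqref{eq:b1} now
state that $Z(0)$ solves \eqref{eq:bc} with $S=r_N(\opL)$. As $X(0)=U(0,0)$,
the claim follows.
\end{proof}

The computed value therefore depends on $r_N$ only near the spectrum of $\opL$,
a fixed finite set. This explains why the poor accuracy of $G_N$ at high
frequencies does no harm.

\begin{theorem}\label{thm:rates}
Let \eqref{eq:sys} be exponentially stable. Then the hypotheses of
Theorem~\ref{thm:identity} hold for all large $N$, and
\begin{equation}\label{eq:rate}
\limsup_{N\to\infty}N\,\big|h_N-\Hn{G}^2\big|^{1/(\ell N)}\le e\tau\rho/a .
\end{equation}
In cases (b) and (c), equality holds for every such system with $n=1$ and
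non-zero $A_1$, $B$, and $C$. If the $q_N$ are Hurwitz, as they are for the
Legendre and Chebyshev bases, then \eqref{eq:tau} is stable and
$h_N=\Hn{G_N}^2$ for all large $N$.
\end{theorem}

\begin{proof}
Fix $R>\rho$. By Lemma~\ref{lem:rat}, $q_N$ has no zeroes in $|s|\le R$ for
large $N$. Cauchy's formula on $|s|=R$ gives
$\|r_N(\opL)-e^{-\tau\opL}\|\lesssim\delta_N(R)\to0$. By
Proposition~\ref{prop:exact}, system \eqref{eq:bc} is non-singular, and $h$ is
Lipschitz, in a neighbourhood of $e^{-\tau\opL}$. So
$|h_N-\Hn{G}^2|\lesssim\delta_N(R)$, and \eqref{eq:rate} follows on letting $R$
decrease to $\rho$.

Now let $n=1$ and, after scaling, $B=C=1$. Stability gives $A_0+A_1\ne0$. The
eigenvalues of $\opL$ are $\pm\kappa$, with $\kappa^2=A_0^2-A_1^2$. If
$\kappa=0$, equality in \eqref{eq:rate} is trivial. Otherwise, let $S_\zeta$ be
the function of $\opL$ with values $\zeta^{\pm1}$ at $\pm\kappa$. Since
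$r_N(s)r_N(-s)=1$, both $r_N(\opL)$ and $e^{-\tau\opL}$ are of this form. For
all but finitely many $\zeta$,
\[
S_\zeta=(I-T\opL)(I+T\opL)^{-1},\qquad T=\frac{1-\zeta}{\kappa(1+\zeta)} .
\]
Substitute $(X,Y)=(I+T\opL)(v_1,v_2)$ in \eqref{eq:bc}. The first equation
gives $v_1=v_2$, and the second then gives
\[
h(S_\zeta)=\frac{(A_0+A_1)T-1}{2(A_0+A_1)\big(1-(A_0-A_1)T\big)} .
\]
As $A_1\ne0$, this is a non-constant M\"obius function of $T$, and hence of
$\zeta$. It is finite at $\zeta=e^{-\tau\kappa}$, so its derivative there is
non-zero. Therefore $|h_N-\Hn{G}^2|\asymp|r_N(\kappa)-e^{-\tau\kappa}|$, and
equality follows from the last part of Lemma~\ref{lem:rat}.

Finally, if $q_N$ is Hurwitz, then $|r_N|\le1$ for $\re s\ge0$. Any eigenvalue
in this half-plane is then a zero of $\det(sI-A_0-A_1r_N(s))$ with
$|s|\le\|A_0\|_2+\|A_1\|_2$. On this half-disc the determinant converges
uniformly to a function without zeroes, so there is no such eigenvalue for
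large $N$.
\end{proof}

Among the symmetric Jacobi bases, the Legendre basis is thus the only one that
attains the exponent $2N$. The identity also accounts for super convergence.

\begin{corollary}
Let \eqref{eq:sys} and \eqref{eq:tau} be stable, and suppose that $\opL^k=0$.
Then $\Hn{G_N}=\Hn{G}$ if $\ell N+1\ge k$.
\end{corollary}

\begin{proof}
The map $q_N(\opL)$ is invertible because $q_N(0)=1$. By \eqref{eq:rem}, and by
Rodrigues' formula in case (c), $r_N(s)-e^{-\tau s}=O(s^{\ell N+1})$. Hence
$r_N(\opL)=e^{-\tau\opL}$.
\end{proof}

For $n=1$ and $A_0=A_1$ we have $\opL^2=0$, which is the case treated in
\citet[Proposition~5.5]{PM24}.

\section{Several delays and neutral systems}\label{sec:several}
We return to the general system \eqref{eq:sys}, and work in the frequency
domain.

\subsection{The discretization}
Choose rationally independent \emph{basic delays} $\eta_1,\dots,\eta_d>0$ such
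that $\tau_j=\vk_j\cdot\veta$ for vectors $\vk_j$ of non-negative integers.
This is always possible. Indeed, write $\tau_j=\mathbf{v}_j\cdot\mathbf{b}$,
where the entries of $\mathbf{b}$ are a basis of the rational span of the
delays and $\mathbf{v}_j\in\mathbb{Q}^d$. The open cone
$\{\mathbf{y}:\mathbf{v}_j\cdot\mathbf{y}>0\text{ for all }j\}$ contains
$\mathbf{b}$. It therefore contains linearly independent rational vectors
$\mathbf{y}_1,\dots,\mathbf{y}_d$ with $\mathbf{b}=\sum_l\eta_l\mathbf{y}_l$
and all $\eta_l>0$. It remains to scale the $\mathbf{y}_l$ so that all
$\mathbf{v}_j\cdot\mathbf{y}_l$ are integers.

Let $A(\vz)=A_0+\sum_jA_j\vz^{\vk_j}$ and $F(s,\vz)=C(sE-A(\vz))^{-1}B$. Then
$G(s)=F(s,\ve(s))$, where $\ve(s)=(e^{-\eta_ls})_l$. Let $A_{22}(\vz)$, $B_2$,
and $C_2$ be the blocks that correspond to the zero block of $E$. From now on
we assume the following.

\begin{assumption}\label{ass:stab}
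The matrix $sE-A(\ve(s))$ is invertible for $\re s\ge0$. For $\vz$ in the
closed unit polydisc, $A_{22}(\vz)$ is invertible and
$C_2A_{22}(\vz)^{-1}B_2=0$.
\end{assumption}

For retarded systems this is just exponential stability. It also holds for
every system of index one with a finite strong $H^2$-norm, which is the setting
of \citet[see Theorem~2.3 and Lemma~3.1]{PM26}.

We represent the basic delay $\eta_l$ by a tau element: a polynomial of degree
$N_l$ on $[-\eta_l,0]$ that obeys $\opT\dot\xi_t=\opD\xi_t$, with input
$\xi_t(0)$ and output $\xi_t(-\eta_l)$. Its transfer function $z_l(s)$ is the
function $r_{N_l}$ of section~\ref{sec:tau} for $\tau=\eta_l$. Connecting
elements in series to form the $\tau_j$ gives a delay-free system of dimension
$O(\max_lN_l)$, with transfer function
\[
G_N(s)=F(s,\vz(s)).
\]
Each of its finite eigenvalues is a zero of some $q_{N_l}$ or of
$\det(sE-A(\vz(s)))$.

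Two cases are familiar. If $d=1$, this is a spline with equidistant knots. If
the $\tau_j$ are rationally independent, we may take $d=m$ and
$\eta_j=\tau_j-\tau_{j-1}$, with $\tau_0=0$, and obtain a spline with its knots
at the delays.

\subsection{An expansion of the error}
We split the integrand of the norm into terms for which the contour can be
moved to the right, and their mirror images. A splitting in this spirit
underlies the closed-form evaluation of cost functionals by \citet{WM84}.

\begin{lemma}\label{lem:laurent}
There are $R>0$ and $\gamma\in(0,1)$ such that $sE-A(\vz)$ is invertible for
$|s|\ge R$ and $\max_l|z_l|\le1/\gamma$. For $|s|\ge R$ and
$|z_1|=\dots=|z_d|=1$,
\[
H(s,\vz):=\tr\big(F(s,\vz)F(-s,1/\vz)^T\big)=\sum_{\vk\in\mathbb{Z}^d}c_{\vk}(s)\vz^{\vk},
\]
where $1/\vz$ is taken entrywise. The $c_{\vk}$ are holomorphic,
$c_{-\vk}(-s)=c_{\vk}(s)$, and, uniformly in $\vk$ and $s$,
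\begin{equation}\label{eq:ck}
|c_{\vk}(s)|\lesssim|s|^{-2}\gamma^{|\vk|}.
\end{equation}
If $E=I$, then \eqref{eq:ck} also holds with $(R/|s|)^{1/K_0}$ in place of
$\gamma$, where $K_0=\max_j|\vk_j|$.
\end{lemma}

\begin{proof}
The matrix $A_{22}(\vz)$ remains invertible on a closed polydisc of some radius
$1/\gamma>1$. Eliminating the second block there gives
\[
F(s,\vz)=\tilde C(\vz)\big(sI-\tilde A(\vz)\big)^{-1}\tilde B(\vz)-C_2A_{22}(\vz)^{-1}B_2,
\]
with $\tilde A$, $\tilde B$, $\tilde C$ bounded and holomorphic. The last term
vanishes identically. This gives the invertibility, and $\|F\|\lesssim1/|s|$,
for large $|s|$. Cauchy's estimate for the Laurent coefficient $c_{\vk}$ on the
torus $|z_l|=\gamma^{-\operatorname{sign}k_l}$ is \eqref{eq:ck}. The symmetry
follows from $H(-s,1/\vz)=H(s,\vz)$.

If $E=I$, take $R\ge2\sum_{j\ge0}\|A_j\|_2$. Then $\|A(\vz)\|_2\le|s|/2$ on the
polydisc of radius $(|s|/R)^{1/K_0}$, and the same argument applies there.
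\end{proof}

\begin{proposition}\label{prop:split}
Let all $N_l\to\infty$ as $N\to\infty$, and let the $q_{N_l}$ be Hurwitz. For
large $N$ the discretization is stable and, uniformly in $\Omega\ge R$,
\[
\big|\Hn{G_N}^2-\Hn{G}^2\big|\lesssim
\max_{|\omega|\le\Omega}\|\vz(i\omega)-\ve(i\omega)\|+\sum_{\vk\cdot\veta>0}|I_{\vk}|,
\]
where
\[
I_{\vk}=\int_{|\omega|>\Omega}c_{\vk}(i\omega)\big(\vz(i\omega)^{\vk}-\ve(i\omega)^{\vk}\big)\dd\omega .
\]
\end{proposition}

\begin{proof}
For $\re s\ge0$ we have $|z_l(s)|\le1$. The matrix $sE-A(\vz(s))$ is thus
invertible there for $|s|\ge R$, by Lemma~\ref{lem:laurent}. For $|s|\le R$ and
large $N$ it is invertible by Lemma~\ref{lem:rat} and
Assumption~\ref{ass:stab}. This proves stability, and $G_N(s)=O(1/s)$.

On the imaginary axis $|z_l|=1$, so
$\|G_N(i\omega)\|_F^2=H(i\omega,\vz(i\omega))$, and likewise for $G$. The
difference of the two integrands is
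$O\big((1+\omega^2)^{-1}\|\vz-\ve\|\big)$. This follows from compactness for
$|\omega|\le R$, and from \eqref{eq:ck} for $|\omega|\ge R$. It accounts for
the range $|\omega|\le\Omega$.

On $|\omega|>\Omega$ we integrate the series term by term. We have
$I_{\mathbf{0}}=0$, and the substitution $\omega\mapsto-\omega$ gives
$I_{-\vk}=I_{\vk}$. Finally, $\vk\cdot\veta\ne0$ for $\vk\ne\mathbf{0}$.
\end{proof}

\subsection{Commensurate delays}
For $d=1$ only positive powers of $z_1$ remain, and the contour can be moved
freely.

\begin{theorem}\label{thm:comm}
Let $d=1$ and $N_1=N$, and let the $q_N$ be Hurwitz. For some constant $M$ and
all large $N$, the discretization is stable and
\[
\big|\Hn{G_N}^2-\Hn{G}^2\big|\le(M/N)^{\ell N}.
\]
\end{theorem}

\begin{proof}
Take $\Omega=R$. For $k\ge1$, the function
$c_k(s)\big(z_1(s)^k-e^{-k\eta_1s}\big)$ is holomorphic and $O(|s|^{-2})$ on
$\{\re s\ge0,\ |s|\ge R\}$. So $I_k$ can be computed along the right half of
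the circle $|s|=R$. There $z_1$ and $e^{-\eta_1s}$ have modulus at most one,
whence $|z_1^k-e^{-k\eta_1s}|\le k\delta_N(R)$, with $\delta_N$ taken for
$\tau=\eta_1$. By \eqref{eq:ck} and Proposition~\ref{prop:split}, the error is
$O(\delta_N(R))$. Lemma~\ref{lem:rat} completes the proof.
\end{proof}

\section{Incommensurate delays}\label{sec:incomm}
For $d>1$, a vector with $\vk\cdot\veta>0$ can have entries of both signs, and
$\vz(s)^{\vk}$ then has poles in the right half-plane. We will lead a contour
around these poles, on which $|\vz^{\vk}|$ is small for all bounded $\vk$ with
$\vk\cdot\veta>0$. We use Legendre elements throughout, so that
$z_l(s)=\Pi_{N_l}(\eta_ls)$, with $\Pi_N$ the $(N,N)$ Pad\'e approximant of
$e^{-s}$.

\subsection{The Pad\'e approximant near the imaginary axis}
Let $\nu=N+\frac12$, and define the polynomial
\[
f_N(w)=\sum_{j\ge0}b_jp_jw^j,\qquad b_j=4^{-j}\binom{2j}{j},\qquad
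p_j=\prod_{k=1}^j\Big(1-\frac{(k-\frac12)^2}{\nu^2}\Big).
\]
Note that $p_j=0$ for $j>N$. We have $\Pi_N(s)=Q(-s)/Q(s)$, where
$Q(s)=\sum_{j=0}^N\frac{(N+j)!}{j!\,(N-j)!}s^{N-j}$. Let
$M_\nu=(J_\nu^2+Y_\nu^2)^{1/2}$ be the modulus of the Bessel functions. The
explicit formulas for half-integer order \citep[\S10.49]{DLMF} give, for $x>0$,
\begin{equation}\label{eq:bessel}
\frac{|Q(2ix)|^2}{(2x)^{2N}}=\frac{\pi x}{2}M_\nu(x)^2=f_N(\nu^2/x^2).
\end{equation}
The rational function $1+\Pi_N'/\Pi_N$ has denominator $Q(s)Q(-s)$, is
$O(s^{2N})$ at zero, and tends to one at infinity. It thus equals
$(-1)^Ns^{2N}/(Q(s)Q(-s))$, and \eqref{eq:bessel} gives
\begin{equation}\label{eq:logder}
\frac{\Pi_N'(s)}{\Pi_N(s)}=-1+\frac1{f_N(-4\nu^2/s^2)} .
\end{equation}

Put $\epsilon=\nu^{-2/3}$. Since $j^3/4\le\sum_{k\le j}(k-\frac12)^2\le j^3/3$,
\begin{equation}\label{eq:pj}
1-(j\epsilon)^3/3\le p_j\le e^{-(j\epsilon)^3/4}.
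\end{equation}
As $\sum_jb_jw^j=(1-w)^{-1/2}$ and $b_j\asymp(j+1)^{-1/2}$, it follows that
\begin{equation}\label{eq:inner}
\big|f_N(w)-(1-w)^{-1/2}\big|\lesssim\epsilon^3|w|(1-|w|)^{-7/2},\qquad|w|<1 .
\end{equation}
The next lemma remains valid through the turning point $w=1$.

\begin{lemma}\label{lem:sector}
There is a $c_0\in(0,1]$ such that, for large $N$ and uniformly in
$w=ue^{i\vartheta}$ with $u>0$ and $|\vartheta|\le c_0\nu^{-2/3}$, we have
$f_N(w)\ne0$ and
\[
\frac1{f_N(w)}=\sqrt{(1-u)_+}+O(N^{-1/3}).
\]
For each fixed $u_0>1$ we also have $1/f_N(w)=O(e^{-cN})$, uniformly in such
$w$ with $u\ge u_0$.
\end{lemma}

\begin{proof}
First let $u\le1-\Lambda\epsilon$, where $\Lambda\ge1$ is a constant. Then
$|1-w|\le2(1-u)$, and \eqref{eq:inner} gives
\[
\big|f_N(w)\sqrt{1-w}-1\big|\lesssim\epsilon^3(1-u)^{-3}\le\Lambda^{-3}.
\]
Fix $\Lambda$ so that the left hand side is at most $\frac12$. Then
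$|1/f_N(w)-\sqrt{1-w}|\lesssim\epsilon^3(1-u)^{-5/2}\le\epsilon^{1/2}$. Also
$|\sqrt{1-w}-\sqrt{1-u}|\le\epsilon/\sqrt{1-u}\le\epsilon^{1/2}$. This proves
the estimate in this range.

For $u\ge1-\Lambda\epsilon$ it suffices to show that
$|f_N(w)|\gtrsim\epsilon^{-1/2}$. By \eqref{eq:pj},
\begin{equation}\label{eq:moments}
\sum_j(j+\tfrac12)^kb_jp_ju^j\asymp\epsilon^{-k-1/2}
\qquad(k=0,1,2;\ \ 1-\Lambda\epsilon\le u\le1),
\end{equation}
the lower bound coming from the terms with $j\le1/\epsilon$. As $f_N$ increases
on $(0,\infty)$, we get $f_N(u)\gtrsim\epsilon^{-1/2}$ for all
$u\ge1-\Lambda\epsilon$.

Consider the probability distribution with mass $b_jp_ju^j/f_N(u)$ at
$j+\frac12$. Let $\mu$ be its mean and $v$ its variance. Then
\begin{equation}\label{eq:charf}
\frac{|f_N(w)|}{f_N(u)}\ge\sum_j\frac{b_jp_ju^j}{f_N(u)}\cos\big(\vartheta(j+\tfrac12-\mu)\big)
\ge1-\tfrac12v\vartheta^2 .
\end{equation}
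We claim that $v\lesssim\epsilon^{-2}$ for all $u\ge1-\Lambda\epsilon$. For
$u\le1$ this follows from \eqref{eq:moments}. For $u\ge1$, put
$x=\nu/\sqrt u\le\nu$ and $\partial=x\,\mathrm{d}/\mathrm{d}x$. By
\eqref{eq:bessel}, $\partial\log M_\nu=-\mu$ and $\partial\mu=-2v$. The modulus
satisfies $\partial^2M_\nu+(x^2-\nu^2)M_\nu=4/(\pi^2M_\nu^3)$
\citep[\S10.18(ii)]{DLMF}, that is,
\[
2v+\mu^2=\nu^2-x^2+\frac4{\pi^2M_\nu^4}.
\]
Applying $\partial$ gives
\[
2\partial v-4\mu v=-2x^2+\frac{16\mu}{\pi^2M_\nu^4}\ge-2\nu^2 .
\]
At a critical point of $v$ we thus have $v\le\nu^2/(2\mu)$. The mean increases
with $u$, and is $\gtrsim1/\epsilon$ at $u=1$ by \eqref{eq:moments}. Hence
$v\lesssim\nu^2\epsilon=\epsilon^{-2}$ at every critical point with $u\ge1$.
Since $v\to0$ as $u\to\infty$, the maximum of $v$ over $u\ge1$ is attained at
such a point or at $u=1$. The claim follows.

For small $c_0$, \eqref{eq:charf} now gives $|f_N(w)|\ge f_N(u)/2$, which
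proves the first assertion. For the second, choose $t\in(0,1)$ with
$(1-t^2)u_0>1$ and let $j=\lfloor tN\rfloor$. Then
$f_N(u)\ge b_j\big((1-t^2)u_0\big)^j$, which grows exponentially in $N$.
\end{proof}

\subsection{Matched degrees}
We call the degrees \emph{matched} if
\[
N_l=\eta_lN+O(1),\qquad l=1,\dots,d,
\]
for instance $N_l=\lceil\eta_lN\rceil$. All elements then lose accuracy at
about the same frequency $2N$. They also do so in the same way, as we now show.

Let $\sigma=c_1N^{1/3}$, with $c_1>0$ a small constant, and consider the region
\[
D=\{0\le\re s\le\sigma,\ |\im s|\ge N/2\}\cup\{\re s\ge0,\ |s|\ge8N\}.
\]
Its boundary consists of the two imaginary half-axes $|\omega|\ge N/2$, the
union $\Gamma_0$ of the two horizontal segments $\pm iN/2+[0,\sigma]$, and a
curve $\Gamma_1$ of length $O(N)$. The latter is made up of two segments on
$\re s=\sigma$ and the arc of $|s|=8N$ on which $\re s\ge\sigma$.

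\begin{lemma}\label{lem:contour}
For matched degrees, sufficiently small $c_1$, and large $N$, the following
hold uniformly.
\begin{enumerate}
\item[(i)] No $z_l$ has a zero or a pole in $D$.
\item[(ii)] On $\Gamma_0$ and on $[-iN/2,iN/2]$ we have
$z_l(s)=e^{-\eta_ls}(1+O(e^{-cN}))$.
\item[(iii)] There is a function $\chi\gtrsim N^{1/3}$ on $\Gamma_1$,
independent of $l$, such that $\log|z_l(s)|=-\eta_l\chi(s)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:logder},
\begin{equation}\label{eq:zl}
\frac{z_l'(s)}{z_l(s)}=-\eta_l\Big(1-\frac1{f_{N_l}(w_l)}\Big),\qquad
w_l=-\frac{(2N_l+1)^2}{\eta_l^2s^2}=-\frac{4N^2}{s^2}\big(1+O(N^{-1})\big),
\end{equation}
where the last factor is real. In the two strips of $D$ we have
$|\arg w_l|\le4c_1N^{-2/3}$. Lemma~\ref{lem:sector} therefore applies there if
$c_1$ is small, and it applies on the imaginary axis too. For $|s|\ge8N$ we
have $|w_l|\le\frac18$, and \eqref{eq:inner} applies. So \eqref{eq:zl} is
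finite on $D$, which is (i).

On the sets in (ii), $|w_l|\ge4$, so $1/f_{N_l}(w_l)=O(e^{-cN})$. Integrating
\eqref{eq:zl} from zero, along the imaginary axis and then along $\Gamma_0$,
gives (ii).

For (iii), put $g(t)=1-\sqrt{(1-t^{-2})_+}$. In the strips, with
$\omega=\im s$, we have $|w_l|=4N^2/\omega^2+O(N^{-1})$. By
Lemma~\ref{lem:sector}, $z_l'/z_l=-\eta_l\,g(\omega/2N)+O(N^{-1/3})$ there.
Integrating horizontally from $i\omega$, where $|z_l|=1$, yields
\[
\log|z_l(\sigma+i\omega)|=-\eta_l\,\sigma g(\omega/2N)+O(1).
\]
On the vertical segments we can thus take
$\chi=\sigma g(\omega/2N)\ge\sigma g(4)$.

For $|s|\ge8N$, \eqref{eq:inner} gives
$1/f_{N_l}(w_l)=\sqrt{1+4N^2/s^2}+O(N/|s|^2)$. We integrate \eqref{eq:zl}
horizontally from a point $s$ of the arc to $+\infty$, where $|z_l|\to1$. This
gives $\log|z_l(s)|=-\eta_l\chi(s)+O(1)$, with
\[
\chi(s)=\re\int_s^{s+\infty}\Big(\sqrt{1+4N^2/t^2}-1\Big)\dd t
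=\sum_{j\ge1}\binom{1/2}{j}\frac{(2N)^{2j}}{2j-1}\re\big(s^{1-2j}\big).
\]
Now $|\cos((2j-1)\vartheta)|\le(2j-1)|\cos\vartheta|$ and
$\sum_{j\ge2}|\binom{1/2}{j}|=\frac12$. As $4N^2/|s|^2=\frac1{16}$ on the arc,
we find $\chi(s)\ge(\frac1{32}-\frac1{512})\re s\ge\sigma/40$.
\end{proof}

Because $\chi$ does not depend on $l$, the size of $\vz^{\vk}$ on $\Gamma_1$ is
governed by $\vk\cdot\veta$, as it is for the true exponentials. This gives our
second main result.

\begin{theorem}\label{thm:matched}
Let \eqref{eq:sys} satisfy Assumption~\ref{ass:stab}, and use Legendre elements
with matched degrees. The discretization is stable for all large $N$, and the
following hold.
\begin{enumerate}
\item[(i)] If the system is retarded, then, whatever the delays,
\[
\Hn{G_N}^2-\Hn{G}^2=O(N^{-a})\qquad\text{for every }a>0 .
\]
\item[(ii)] If $|\vk\cdot\veta|\gtrsim|\vk|^{1-\beta}$ for some $\beta\ge1$ and
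all $\vk\ne\mathbf{0}$, then, whether or not the system is retarded,
\[
\Hn{G_N}^2-\Hn{G}^2=O\big(\exp(-cN^{1/(3\beta)})\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:split} with $\Omega=N/2$. Its first term is
$O(e^{-cN})$ by Lemma~\ref{lem:contour}(ii).

Let $\vk\cdot\veta>0$ and $|\vk|\le N$. By Lemma~\ref{lem:contour}(i), the
function $c_{\vk}(\vz^{\vk}-\ve^{\vk})$ is holomorphic on $D$. It is
$O(|s|^{-2})$ at infinity, so $I_{\vk}$ can be computed along
$\Gamma_0\cup\Gamma_1$. On $\Gamma_0$, part (ii) of the lemma gives
$|\vz^{\vk}-\ve^{\vk}|\lesssim e^{-cN}$. On $\Gamma_1$, part (iii) and
$\re s\ge\sigma$ bound both $|\vz^{\vk}|$ and $|\ve^{\vk}|$ by
$\exp(M|\vk|-c_2(\vk\cdot\veta)N^{1/3})$, with constants $M$ and $c_2>0$. By
\eqref{eq:ck}, uniformly in $\vk$,
\[
|I_{\vk}|\lesssim\gamma^{|\vk|}\Big(e^{-cN}+\exp\big(M|\vk|-c_2(\vk\cdot\veta)N^{1/3}\big)\Big).
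\]

Without moving the contour, Lemma~\ref{lem:laurent} gives
$|I_{\vk}|\lesssim\tilde\gamma^{|\vk|}$ for all $\vk$. Here
$\tilde\gamma=\gamma$ in general, and for retarded systems we may take
$\tilde\gamma=(2R/N)^{1/K_0}$, which is at most $\gamma$ for large $N$.

Let $1\le K\le N$ and $\Delta_K=\min\{|\vk\cdot\veta|:0<|\vk|\le K\}>0$. Use
the first bound for $|\vk|\le K$ and the second for $|\vk|>K$. As
$\sum_{\vk}\gamma^{|\vk|/2}<\infty$, we obtain, uniformly in $K$,
\begin{equation}\label{eq:master}
\big|\Hn{G_N}^2-\Hn{G}^2\big|\lesssim
e^{-cN}+\exp\big(MK-c_2\Delta_KN^{1/3}\big)+\tilde\gamma^{K/2}.
\end{equation}

For (i), fix $K\ge2aK_0$. The last term is $O(N^{-a})$, and the others decay
faster than any power of $N$.

For (ii), take $K=\lfloor tN^{1/(3\beta)}\rfloor$ with $t>0$. Then
$\Delta_KN^{1/3}\gtrsim t^{-\beta}K$. For a sufficiently small fixed $t$, the
middle term of \eqref{eq:master} is at most $e^{-K}$, and the claim follows.
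\end{proof}

The condition in (ii) holds with every $\beta>d$ for almost all $\veta$, by the
Borel--Cantelli lemma. It also holds with every $\beta>d$ if the $\eta_l$ are
algebraic \citep{Sch70}. For the delays $1$ and $\sqrt2$ one can take
$\beta=2$, so that the error is $O(\exp(-cN^{1/6}))$.

\subsection{A case with algebraic convergence}
Finally, we show that placing knots at the delays is not enough by itself. For
$\tau_1<\tau_2<2\tau_1$, take the stable retarded system
\[
\dot x_1=-x_1+u,\quad
\dot x_2=-x_2+x_1(\cdot-\tau_1),\quad
\dot x_3=-x_3+x_2(\cdot-\tau_1)+x_1(\cdot-\tau_2),\quad y=x_3 .
\]
We use two Legendre elements, of lengths $\eta_1=\tau_1$ and
$\eta_2=\tau_2-\tau_1<\eta_1$, so that
\[
G_N(s)=\frac{z_1(s)^2}{(s+1)^3}+\frac{z_1(s)z_2(s)}{(s+1)^2}.
\]

\begin{proposition}\label{prop:equal}
Let $N_1=N_2=N$ and $\beta_0=\arcsin(1-\eta_2/\eta_1)$. There is a constant
$K>0$ such that
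\[
\Hn{G_N}^2-\Hn{G}^2=KN^{-9/2}\cos\big((2N+1)\beta_0-\tfrac\pi4\big)+O(N^{-5}).
\]
In particular, the error is not $o(N^{-9/2})$.
\end{proposition}

\begin{proof}
By \eqref{eq:logder}, $\Pi_N(2ix)=e^{-2ix+2i\Theta(x)}$, where
$\Theta(x)=\int_0^x\mathrm{d}y/f_N(\nu^2/y^2)$. Only the cross term of
$|G_N(i\omega)|^2$ depends on $N$. The error therefore equals
\[
\frac2\pi\re\int_0^\infty W(\omega)\big(e^{-i\Phi(\omega)}-e^{-i(\eta_1-\eta_2)\omega}\big)\dd\omega,
\qquad W(\omega)=\frac1{(1+i\omega)(1+\omega^2)^2},
\]
with
$\Phi(\omega)=(\eta_1-\eta_2)\omega-2\Theta(\eta_1\omega/2)+2\Theta(\eta_2\omega/2)$.
Put $\omega=2\nu t$. The range $t\le1/(2\eta_1)$ contributes an exponentially
small amount, by Lemma~\ref{lem:sector}. On the remaining range, the second
exponential contributes $O(N^{-5})$, by one integration by parts.

By Lemma~\ref{lem:sector}, $\Phi'(\omega)$ converges uniformly in $t$ to
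$\eta_1g(\eta_1t)-\eta_2g(\eta_2t)$. This limit is positive for
$t\le1/\eta_1$, negative for $t\ge1/\eta_2$, and strictly decreasing in
between. Its only zero is $t_0=\sec(\beta_0)/\eta_1$. We isolate a small
neighbourhood of $t_0$ by a smooth cut-off in $t$.

Away from $t_0$ we integrate by parts once. On a bounded range of $t$,
$|\Phi'|\gtrsim1$. Moreover, $\Phi'$ has uniformly bounded variation, being a
difference of bounded monotone functions. Hence $W/\Phi'$ has size and total
variation $O(N^{-5})$. For large $t$, \eqref{eq:inner} shows that $t^2\Phi'$ is
a holomorphic function of $t^{-2}$ near zero, bounded uniformly in $N$, whose
value at zero tends to $\frac12(\eta_1^{-1}-\eta_2^{-1})\ne0$. So the same
bounds on $W/\Phi'$ hold there. The contribution from outside the neighbourhood
is thus $O(N^{-5})$.

Near $t_0$ we have $\eta_2t<1$, so $\Theta(\eta_2\nu t)$ is exponentially
small. By \eqref{eq:bessel}, $\Theta-\frac\pi2$ is the phase of $J_\nu+iY_\nu$
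\citep[\S10.18]{DLMF}. Debye's expansion \citep[\S10.19(ii)]{DLMF} gives,
modulo $2\pi$ and locally uniformly in $\beta\in(0,\frac\pi2)$,
\[
\Theta(\nu\sec\beta)=\nu(\tan\beta-\beta)+\tfrac\pi4+O(\nu^{-1}).
\]
With $\sec\beta=\eta_1t$, it follows that, modulo $2\pi$,
\[
\Phi=2\nu\varphi(t)-\tfrac\pi2+O(\nu^{-1}),\qquad
\varphi(t)=(\eta_1-\eta_2)t-\tan\beta+\beta .
\]
Here $\varphi'=\eta_1-\eta_2-\eta_1\sin\beta$, so that $\varphi'(t_0)=0$,
$\varphi''(t_0)<0$, and $\varphi(t_0)=\beta_0$. Also
$W=-i(2\nu t)^{-5}(1+O(\nu^{-1}))$. By stationary phase, the neighbourhood of
$t_0$ contributes
\[
(2\nu)^{-9/2}\,t_0^{-5}\sqrt{2\pi/|\varphi''(t_0)|}\;e^{-i(2\nu\beta_0-\pi/4)}+O(\nu^{-5})
\]
to the integral, which proves the formula. The cosine does not tend to zero,
because $0<2\beta_0<\pi$.
\end{proof}

The order $9/2$ is consistent with the gain over cubic convergence that
\citet{PM26} report for splines.

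\section{Conclusions}
For one delay and a symmetric basis, the Lanczos tau method evaluates the exact
formula for the $H^2$-norm with a rational function in place of the matrix
exponential (Theorem~\ref{thm:identity}). This yields super-geometric
convergence, with sharp rates for the classical bases
(Theorem~\ref{thm:rates}). The convergence remains super-geometric for
commensurate delays and neutral systems (Theorem~\ref{thm:comm}). For
incommensurate delays the choice of degrees is decisive. Equal degrees can give
order $9/2$ (Proposition~\ref{prop:equal}), whereas matched degrees, at a
comparable state dimension, give super-algebraic convergence
(Theorem~\ref{thm:matched}).

These results are asymptotic. By \eqref{eq:master}, the fast regime may set in
late if some $|\vk\cdot\veta|$ with small $|\vk|$ is close to zero. We do not
know whether the exponent $1/(3\beta)$ is optimal, nor whether neutral systems
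require an arithmetic condition on the delays. Distributed delays are not
covered.

\end{document}
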